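\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\prf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill $\Box$\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cls}{\mathcal{S}}
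\newcommand{\clt}{\mathcal{T}}
\newcommand{\clu}{\mathcal{U}}

\title{The weak heat kernel expansion and the K-homology of simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which $C^*$-algebras and which K-homology classes admit spectral triples satisfying the hypotheses of the Connes--Moscovici local index formula. We show that on a simple, separable, unital, infinite dimensional, quasidiagonal $C^*$-algebra every K-homology class is represented by a spectral triple with the weak heat kernel asymptotic expansion. Such a triple is regular and has finite simple dimension spectrum. Its Connes distance can be made to induce the weak$^*$ topology, and its noncommutative integral can be any prescribed quasidiagonal trace. Conversely, in dimension one only quasidiagonal traces occur. It follows that for simple nuclear algebras satisfying the universal coefficient theorem, Connes' tracial obstruction is the only obstruction to the existence of such triples.
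\end{abstract}

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM} expresses the index pairing of a spectral triple $(\cla,\clh,D)$ by residues of zeta functions. Its hypotheses go far beyond finite summability. The triple has to be regular, which means that $\cla$ and $[D,\cla]$ lie in the domain of every power of $\delta=[|D|,\cdot]$. It also has to have discrete dimension spectrum: for all $b$ in the algebra generated by these iterated commutators, the functions $\Tr(b|D|^{-z})$ must continue meromorphically to the plane, with poles in a common discrete set. The last condition is the hard one. It has been verified where a pseudodifferential calculus is available \cite{CM,Hig}, or where the representation theory is explicit, as for $SU_q(2)$ and the quantum spheres \cite{Con04,PS}.

Chakraborty and Sundar \cite{CS} looked for a general source of examples. They isolated the weak heat kernel asymptotic expansion (WHKAE), showed that it implies regularity and a finite simple dimension spectrum, and proved that it passes to quantum double suspensions. This produces good triples from good triples. It leaves open the existence question behind their work: on which $C^*$-algebras, and in which K-homology classes, can the hypotheses be met at all? There is one general obstruction, due to Connes \cite{Con89}: a unital $C^*$-algebra with a finitely summable spectral triple has a tracial state.

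We prove that for simple nuclear algebras satisfying the universal coefficient theorem (UCT) there is no other obstruction. The underlying result, Theorem \ref{main}, needs neither nuclearity nor the UCT. Let $A$ be separable, unital, prime and infinite dimensional, with a faithful quasidiagonal trace $\tau$. Then every class in $K^0(A)$ is represented by a triple with WHKAE of dimension one, and every class in $K^1(A)$ by one of dimension two. The noncommutative integral of the triple is $\tau$, its Connes distance induces the weak$^*$ topology, and its algebra $\cla$ carries all of $K_*(A)$. So the local index formula computes the whole index pairing of every class. We also prove a converse in dimension one. Finally, we exhibit on each of these algebras non-vanishing higher terms of the local index formula, which was one of the aims set in \cite{CS}.

Earlier existence results for large classes of algebras concern summability and metrics. Christensen and Ivan \cite{CI} constructed metric triples on AF algebras. Skalski and Zacharias \cite{SZ} constructed triples on all quasidiagonal algebras, with no control of summability or of the K-homology class. Finitely summable representatives of K-homology classes are studied in \cite{EN,GM,DGL}. We know of no earlier theorem giving a discrete dimension spectrum for a comparable class of algebras.

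The difficulty is as follows. Quasidiagonality gives finite dimensional blocks whose traces tend to $\tau$, but the convergence may be arbitrarily slow. An asymptotic expansion needs errors that vanish to all orders. We perturb a generating sequence of $A$ so that each block reappears \emph{exactly}, and with positive frequency, inside all sufficiently late blocks. This forces $\tau$ to be an exact positive combination of block traces on every finite dimensional subspace. The eigenvalues of $D$ are then placed by a quadrature rule whose rounding errors are carried forward.

Several ideas are borrowed. The use of transitivity to make approximate relations exact is close to \cite{BK} and \cite{KOS}, and Lemma \ref{intertwine} is in the spirit of \cite{KOS}. Lemma \ref{local} is a form of excision \cite{AAP}. Carrying rounding errors forward is the principle of sigma-delta quantization \cite{DD}. The odd Dirac operator is modelled on the double suspension of \cite{CS}, and the converse uses Berg's technique \cite{Berg}.

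Section 2 contains the definitions and the statement of the main theorem. In Section 3 we represent a K-homology class by a family of representations which is block diagonal outside a finite corner. Section 4 makes the blocks recur, and Section 5 adds the metric. The expansion is obtained in Section 6. The last section contains the converse, the higher terms and examples.

\section{Preliminaries and the main theorem}

Throughout, $A$ is a separable unital $C^*$-algebra and Hilbert spaces are separable. We write $\bbk$ for the compact operators, $\tr$ for the normalized trace on matrices, and $\ad_T$ for $[T,\cdot]$. In a spectral triple for $A$ the representation is unital and $\cla$ is a dense unital $*$-subalgebra. A function $\phi$ on $(0,\infty)$ has an \emph{asymptotic power series expansion} if there are constants $c_r$ with $\phi(t)=\sum_{r<R}c_rt^r+O(t^R)$ as $t\to0$, for every $R$.

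\begin{dfn}\rm
Let $p\ge1$ be an integer. A spectral triple $(\cla,\clh,D)$ has \emph{WHKAE of dimension $p$} if there is a $*$-algebra $\clb\subset B(\clh)$ with the following properties.
\begin{itemize}
\item[(1)] $\clb$ contains $\cla$, $[D,\cla]$, $F=\operatorname{sign}D$ and, in the even case, the grading.
\item[(2)] $\clb$ is invariant under $\delta=[|D|,\cdot]$.
\item[(3)] For each $b\in\clb$ the function $t^p\Tr(be^{-t|D|})$ has an asymptotic power series expansion. For $b=1$ its constant term is non-zero.
\end{itemize}
\end{dfn}

This is \cite[Definition 3.1]{CS}, with the grading and a normalization of $p$ added. By \cite[Proposition 3.2]{CS} such a triple is regular, and the functions $\Tr(b|D|^{-z})$, $b\in\clb$, are meromorphic with at most simple poles, all in $\{1,\dots,p\}$. Its \emph{noncommutative integral} is the state
\[
\tau_D(a)=\lim_{t\to0}\frac{\Tr(ae^{-t|D|})}{\Tr(e^{-t|D|})},\qquad a\in A .
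\]

We call a triple \emph{metric} if the set of all self-adjoint $a\in A$ with $\|[D,a]\|\le1$ is totally bounded modulo scalars. By \cite{Rie}, the Connes distance then induces the weak$^*$ topology on the state space.

A tracial state $\tau$ is \emph{quasidiagonal} if there are unital completely positive maps $\phi_n$ from $A$ to matrix algebras with $\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|\to0$ and $\tr\phi_n(a)\to\tau(a)$ for all $a,b\in A$. If $\tau$ is also faithful, then
\begin{equation}\label{isometric}
\|\phi_n(a)\|\to\|a\|,
\end{equation}
because $\liminf\|\phi_n(a)\|^{2r}\ge\tau((a^*a)^r)$ for all $r$. In that case $A$ is quasidiagonal \cite{V91}. Conversely, a unital quasidiagonal algebra has a quasidiagonal trace, and on a simple algebra every tracial state is faithful.

\begin{thm}\label{main}
Let $A$ be a separable, unital, prime, infinite dimensional $C^*$-algebra with a faithful quasidiagonal tracial state $\tau$. Every even or odd K-homology class of $A$ is represented by a spectral triple $(\cla,\clh,D)$, with faithful representation, such that:
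\begin{itemize}
\item[(1)] it has WHKAE, of dimension $1$ in the even case and $2$ in the odd case;
\item[(2)] $\tau_D=\tau$;
\item[(3)] it is metric;
\item[(4)] $K_0(A)$ and $K_1(A)$ are generated by projections and unitaries in matrices over $\cla$.
\end{itemize}
\end{thm}

We fix such $A$ and $\tau$ until the end of Section 6. We use Kasparov's K-homology \cite{HR} and the following two theorems.
\begin{itemize}
\item[(V)] If $A\subset B(H)$, $A\cap\bbk=0$, and $\sigma$ is a unital representation of $A$, there is a unitary $W$ such that $W(a\oplus\sigma(a))W^*-a$ is compact for all $a\in A$ \cite{V76}.
\item[(L)] A homomorphism from $C_0(0,1]\otimes M_k(\bbc)$ to a quotient of a $C^*$-algebra lifts to that algebra \cite{Lor}.
\end{itemize}

\begin{lmma}\label{blocks}
We can realize $A$ as an irreducible subalgebra of $B(H)$ with $A\cap\bbk=0$, and write $H=\bigoplus_{i\ge1}H_i$ with $k_i=\dim H_i$ finite and tending to infinity, so that the projections $P_i$ onto $H_i$ satisfy
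\[
a-\sum_iP_iaP_i\in\bbk,\qquad k_i^{-1}\Tr(P_ia)\to\tau(a)\qquad(a\in A).
\]
\end{lmma}
\prf A separable prime algebra has a faithful irreducible representation \cite{Dix}. If its image met $\bbk$ it would contain $\bbk$, which has no non-zero bounded trace. Since $A$ and $\tau$ are quasidiagonal, \cite[Proposition 3.3.2]{Bro} gives finite rank projections $Q_j$ increasing to $1$, with $\|[Q_j,a]\|\to0$ and $\Tr(Q_ja)/\Tr Q_j\to\tau(a)$. Pass to a subsequence such that $\Tr Q_{j-1}/\Tr Q_j\to0$ and $\sum_j\|[Q_j,a]\|<\infty$ for a dense set of $a$. Put $P_i=Q_i-Q_{i-1}$, where $Q_0=0$. \done

We keep the notation $Q_j=P_1+\dots+P_j$.

\section{Transitive fields of representations}

Let $X=\bbt$ in the odd case and $X=\{+,-\}$ in the even case. A \emph{field} is a $*$-homomorphism $\Pi=(\pi_x)_{x\in X}$ from $A$ to $C(X,B(H))$ such that $\Pi(a)-a\in C(X,\bbk)$ for all $a$. We put $e=\Pi(1)$ and $\clk=eC(X,\bbk)e$.

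A field defines a Fredholm module. In the even case it is $\pi_+\oplus\pi_-$ on $H\oplus H$, with the flip. In the odd case it is $\Pi$ on $L^2(\bbt)\otimes H$, with the operator $F_0\otimes1$, where $F_0z^n=z^n$ for $n\ge0$ and $F_0z^n=-z^n$ for $n<0$. Fields joined by a pointwise norm continuous path of fields are called \emph{homotopic}. They define the same K-homology class.

\begin{lmma}\label{class}
Every K-homology class is, up to sign in the even case, the class of a field $\Pi(a)=UaU^*$, where $U$ is a norm continuous family of isometries. In the odd case $e=1$. In the even case, after merging finitely many of the first blocks, $e(+)=1$ and $1-e(-)\le P_1$.
\end{lmma}
\prf By adding a degenerate module and applying (V), we can represent an odd class by the given representation on $H$ and a symmetry $2E-1$. Put $U(z)=zE+1-E$. The operator $U^*(F_0\otimes1)U$ equals $2E-1$ on $z^{-1}\otimes H$ and $\pm1$ on each of the other spaces $z^n\otimes H$. So the field has the required class.

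In the same way an even class is represented on $H\oplus H$ by an operator $\left(\begin{smallmatrix}0&U_0\\U_0^*&0\end{smallmatrix}\right)$, where $U_0$ is unitary and commutes with $A$ modulo compacts. After a compact perturbation, and possibly a change of sign of the class, $U_0$ is an isometry. Multiplying it by a unitary in $1+\bbk$, we can move its finite dimensional cokernel into the merged first block. Put $U(+)=1$ and $U(-)=U_0$. Compressing the module of this field by $\Pi(1)$ and conjugating by $1\oplus U_0$ gives back the module we started with. \done

\begin{dfn}\rm
A field is \emph{transitive} if every self-adjoint contraction in $\clk$ is a strict limit, in the multiplier algebra of $\clk$, of a sequence $\Pi(a_n)$ with $a_n\in A$ self-adjoint contractions.
\end{dfn}

\begin{ppsn}\label{transitive}
A field as in Lemma \ref{class} is homotopic to a transitive field with the same $e$.
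\end{ppsn}
\prf Let $\clf\subset A$ be a finite set of self-adjoint elements, let $k,q\in\clk$ be self-adjoint contractions, and let $\epsilon>0$. We first find a skew-adjoint $Y\in C(X,\bbk)$ and a self-adjoint contraction $a_0\in A$ such that
\begin{equation}\label{step}
\|[Y,a]\|<\epsilon\quad(a\in\clf),\qquad \|(Ue^{-Y}a_0e^{Y}U^*-k)q\|<\epsilon .
\end{equation}

Put $\tilde k=U^*kU$, $\tilde q=U^*qU$ and $\eta=\epsilon/6$. Choose a finite rank projection $Q$ with $\|\tilde k-Q\tilde kQ\|<\eta$ and $\|(1-Q)\tilde q\|<\eta$. From a quasicentral approximate unit choose a finite rank positive contraction $h$ with $hQ=Q$ and $\|[h,a]\|<\eta$ for $a\in\clf$. Choose a partition of unity $f_1,\dots,f_M$ on $X$, and points $x_m$ with $\|\tilde k(x)-\tilde k(x_m)\|<\eta$ on the support of $f_m$.

Apply (V) to an infinite multiple of the identity representation. This gives isometries $V_n$ with orthogonal ranges such that $\|[V_n,a]\|\to0$ for all $a\in A$. Orthogonality of the ranges gives $\|hV_n\|\to0$. Put
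\[
V=\sum_{m=1}^Mf_m^{1/2}V_{n+m},\qquad Z=Vh-hV^*,\qquad Y=\tfrac{\pi}{2}Z .
\]
Each $V(x)$ is an isometry. As $n\to\infty$ we have $ZQ=VQ+o(1)$ and $ZVQ=-Q+o(1)$. Differentiating $e^{-sZ}(\cos s\,Q+\sin s\,VQ)$ in $s$ shows that $e^YQ=VQ+o(1)$. Also $\|[Y,a]\|\le\pi\eta+o(1)$ for $a\in\clf$.

The operator $\sum_mV_{n+m}Q\tilde k(x_m)QV_{n+m}^*$ is a self-adjoint contraction. By Kaplansky's density theorem some self-adjoint contraction $a_0\in A$ is within $\eta$ of it on the finite dimensional space $\sum_mV_{n+m}QH$. Then $\|a_0VQ-VQ\tilde kQ\|\le2\eta$. Hence $\|(e^{-Y}a_0e^Y-\tilde k)\tilde q\|\le5\eta+o(1)$, and (\ref{step}) holds for large $n$.

The isometries $Ue^{-sY}$, $0\le s\le1$, define a homotopy of fields which moves the elements of $\clf$ by less than $\epsilon$. Repeat this step with $\epsilon=2^{-n}$. Let $(k,q)$ run infinitely often through a countable dense set of pairs. Let the sets $\clf$ increase, have dense union in the self-adjoint part of $A$, and contain the earlier elements $a_0$. The concatenated homotopies converge pointwise in norm to a field $\Pi$, which is therefore homotopic to the first one. For any $k$ and $q$ the norm $\|(\Pi(a)-k)q\|$ can be made arbitrarily small with a self-adjoint contraction $a$. Taking $q$ strictly positive proves transitivity. \done

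From now on $\Pi$ is a transitive field in the given class. Fix $x_0\in X$, with $x_0=+$ in the even case, and put
\[
\pi=\pi_{x_0},\qquad\rho_i(a)=P_i\pi(a)P_i\in B(H_i).
\]
By Lemma \ref{blocks} the maps $\rho_i$ are asymptotically multiplicative and $\tr\rho_i\to\tau$. By (\ref{isometric}), $\|\rho_i(a)\|\to\|a\|$.

For $j\ge1$ let $A_j$ be the $C^*$-algebra of all $a\in A$ such that
\[
\Pi(a)=\chi_j(a)\oplus\bigoplus_{i>j}\rho_i(a)\qquad\text{for some }\chi_j(a)\in Q_j\clk Q_j .
\]
Thus $\Pi(a)$ is block diagonal and independent of $x$ outside the corner $Q_j$. On $A_j$ the maps $\chi_j$ and $\rho_i$, $i>j$, are homomorphisms. Let $A_j^\infty$ consist of those $a\in A_j$ for which $\chi_j(a)$ is a smooth function on $X$. These algebras increase with $j$.

\begin{ppsn}\label{dense}
Each $\chi_j:A_j\to Q_j\clk Q_j$ is surjective, and $\bigcup_jA_j^\infty$ is dense in $A$.
\end{ppsn}
\prf Put $\Phi_j(R)=R-\sum_{i>j}P_iR(x_0)P_i$. This map is idempotent and strictly continuous on bounded sets. It sends $\clk$ and $\Pi(A)$ into $\clk$. We claim that every $y\in\clk$ with $\Phi_j(y)=y$ equals $\Phi_j\Pi(a)$ for some $a$ with $\|a\|\le4\|y\|$.

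By transitivity there are $a_n$ with $\|a_n\|\le2\|y\|$ and $\Pi(a_n)\to y$ strictly. The bounded sequence $\Phi_j\Pi(a_n)$ lies in $\clk$ and converges strictly to $y$. Hence it converges weakly in the Banach space $\clk$. So a convex combination $a'$ of the $a_n$ satisfies $\|y-\Phi_j\Pi(a')\|\le\|y\|/2$. Repeating this with the remainder and summing proves the claim.

Taking $y\in Q_j\clk Q_j$ gives surjectivity. Now let $a\in A$. We can approximate $\Phi_1\Pi(a)$ by a smooth $y'$ in some $Q_j\clk Q_j$, and we may assume $\Phi_1(y')=y'$. The claim gives a small $b$ with $\Phi_1\Pi(b)=\Phi_1\Pi(a)-y'$. Then $a-b\in A_j^\infty$. \done

\section{Recurrence of the blocks}

The following lemma changes finitely many elements, by a perturbation of small norm and small rank, so that one block reappears exactly in the later ones.

\begin{lmma}\label{local}
Let $i\ge2$, let $a_1,\dots,a_{i-1}\in A_{i-1}$ be self-adjoint, and let $\eta>0$. There are self-adjoint $a_1',\dots,a_{i-1}'\in A_{i-1}$ and a non-zero positive contraction $d\in A_{i-1}$ such that, for all $m<i$ and $l>i$:
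\begin{itemize}
\item[(1)] $\|a_m'-a_m\|\le\eta$ and $\chi_i(a_m'-a_m)=0$;
\item[(2)] $\rank\rho_l(a_m'-a_m)\le\eta k_l$;
\item[(3)] the range of $\rho_l(d)$ can be identified with a space $H_i\otimes\bbc^n$, on which every $\rho_l(a_m')$ acts as $\rho_i(a_m)\otimes1$.
\end{itemize}
\end{lmma}
\prf Choose $i'>i$ so that $G=H_i\oplus\dots\oplus H_{i'}$ satisfies $k_i/\dim G\le\eta/2$. By Proposition \ref{dense} and (L) there is a homomorphism $\Theta:C_0(0,1]\otimes B(G)\to A_{i'}$ with $\chi_{i'}\Theta(g\otimes R)=g(1)R$. Choose $g_0,g_1\in C_0(0,1]$ with values in $[0,1]$, such that $g_0g_1=g_1$ and $g_1(1)=1$. Put
\[
\theta(R)=\Theta(g_0\otimes R)\quad(R\in B(H_i)),\qquad w=\Theta(g_1\otimes P_i).
\]
These elements lie in the ideal $J=\ker\chi_{i-1}$ of $A_{i-1}$. The element $w$ commutes with the range of $\theta$, and
\[
\theta(R)\theta(R')w=\theta(RR')w,\qquad\theta(P_i)w=w,\qquad\rho_i\theta(R)=R,\qquad\rho_i(w)=1 .
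\]
For $l>i$ we have $\rank\rho_l(w)\le\eta k_l/2$. Indeed $\rho_l(w)=0$ if $l\le i'$. If $l>i'$, then $\rho_l\Theta$ is a direct sum of point evaluations and a zero representation.

Put $c_m=a_m-\theta(\rho_i(a_m))$ and $z=\sum_mc_m^2$. Then $\rho_i(c_m)=0$. Let $\Gamma$ be a finite group of unitaries spanning $B(H_i)$, and put
\[
h=w^2-\sum_{u\in\Gamma}w\,\theta(u)z\theta(u)^*\,w\in J .
\]
Then $h$ is self-adjoint and commutes with the range of $\theta$. Moreover $\rho_i(h)=1$ and $1-h\ge(1-w^2)+wzw\geq0$.

Let $0<\epsilon<1$. Choose continuous functions $\varphi,\psi$ with values in $[0,1]$ that vanish on $(-\infty,1-\epsilon]$ and satisfy $\varphi\psi=\psi$ and $\psi(1)=1$. Put $f=\varphi(h)$ and $d=\psi(h)$. From $f(1-h)f\le\epsilon$ we get $\|(1-w)f\|^2\le\epsilon$ and $\|c_mwf\|^2\le\epsilon$. Hence $\|c_mf\|\le(1+\|c_m\|)\sqrt\epsilon$. Define
\[
a_m'=\theta(\rho_i(a_m))+(1-f)c_m(1-f).
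\]
The difference $a_m-a_m'=fc_m+(1-f)c_mf$ lies in $J\cap\ker\rho_i$ and has norm at most $2\|c_mf\|$. This gives (1) for small $\epsilon$.

The ranges of $\rho_l(f)$ and $\rho_l(d)$ lie in that of $\rho_l(w)$, which gives (2). The range of $\rho_l(d)$ is invariant under $\rho_l\theta$, and on it $\rho_l\theta$ is a unital representation of $B(H_i)$. Since $a_m'd=\theta(\rho_i(a_m))d$, we get (3). Finally $d\ne0$ because $\rho_i(d)=1$. \done

\begin{ppsn}\label{recurrence}
There are self-adjoint elements $b_m\in A_m^\infty$, dense in the self-adjoint part of $A$, with the following property. Put $B_j=C^*(1,b_1,\dots,b_j)\subset A_j$. For each $i\ge2$ there are $c_i\in(0,1]$ and $l_i>i$ such that, for $l\ge l_i$, the representation $\rho_l|_{B_{i-1}}$ contains at least $c_ik_l$ orthogonal copies of $\rho_i|_{B_{i-1}}$.
\end{ppsn}
\prf Start with self-adjoint $a_m\in A_m^\infty$ such that every self-adjoint element of $A$ is a cluster point of the sequence. For $i=2,3,\dots$ in turn, apply Lemma \ref{local} to the current values of $a_1,\dots,a_{i-1}$. Call the resulting positive element $d_i$. Faithfulness gives $\tau(d_i)>0$. At step $i$ use $\eta=\eta_i\le2^{-i}$ so small that
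\[
i\eta_i\le2^{-i}\tau(d_{i_0})/k_{i_0}^2\qquad(2\le i_0<i).
\]
The $m$th element converges to some $b_m$. It has moved by at most $2^{-m}$, and by an element of $\ker\chi_m$. So $b_m\in A_m^\infty$ and the sequence $(b_m)$ is dense.

Fix $i$ and $l>i$, and let $a_m'$, $m<i$, be the elements after step $i$. Then $\rho_i(b_m)=\rho_i(a_m')$. Only the steps $i'$ with $i<i'<l$ contribute to $\rho_l(b_m-a_m')$. So the common kernel $Z\subset H_l$ of these operators has codimension at most
\[
\sum_{i'>i}i\eta_{i'}k_l\le\frac{\tau(d_i)k_l}{4k_i^2}.
\]
Write the range of $\rho_l(d_i)$ as $H_i\otimes\bbc^n$. Then $nk_i\ge\Tr\rho_l(d_i)$. The space $W=\{v\in\bbc^n:H_i\otimes v\subset Z\}$ has codimension at most $k_i\operatorname{codim}Z$. On $H_i\otimes W$ each $b_m$, $m<i$, acts as $\rho_i(b_m)\otimes1$. Finally
\[
\dim W\ge\Big(\tr\rho_l(d_i)-\frac{\tau(d_i)}4\Big)\frac{k_l}{k_i}\ge\frac{\tau(d_i)}{2k_i}\,k_l
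\]
for large $l$. \done

\section{A Lipschitz seminorm carried by the blocks}

Let $\clc_l$ be the compact set of operators $T$ on $H_l$ such that $0\le T\le l$ and
\begin{equation}\label{Cl}
\|\ad_T^r(\rho_l(b_m))\|\le(2r+2m)^r(1+\|b_m\|)\qquad(r\ge1,\ m<l).
\end{equation}
It contains all positive contractions. For $a\in A$ put
\[
L(a)=\sup_{M\in\bbn}\ \limsup_{l\to\infty}\ \max\{\|[T,\rho_l(a)]\|:T\in\clc_l,\ \|T\|\le M\}.
\]
We show that the unit ball of $L$ is totally bounded modulo scalars. We then arrange the operators in the sets $\clc_l$ into a single block diagonal operator.

\begin{lmma}\label{intertwine}
Let $\clf=\clf^*\subset A$ be finite and let $\epsilon>0$. The state space of $A$ has a finite open cover with the following property. If the vector states of $\pi$ given by unit vectors $\xi,\zeta\in H$ lie in the same member of the cover, there is $V\in B(H)$ with
\[
\|V\|\le2,\quad\|V\xi-\zeta\|\le\epsilon,\quad\|V^*\zeta-\xi\|\le\epsilon,\quad\|[V,\pi(a)]\|\le\epsilon\quad(a\in\clf).
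\]
\end{lmma}
\prf By compactness it is enough to find a suitable neighbourhood of each state $\phi$. Let $(\pi_\phi,\xi_\phi)$ be its GNS representation and let $\eta>0$. Choose a finite rank positive contraction $h$, with range in $\pi_\phi(A)\xi_\phi$, such that $h\xi_\phi=\xi_\phi$ and $\|[h,\pi_\phi(a)]\|<\eta$ for $a\in\clf$. Let $E$ be spanned by the ranges of $h$ and of $\pi_\phi(a)h$, $a\in\clf$. Choose a linear map $s:E\to A$ with $\pi_\phi(s(v))\xi_\phi=v$ and $s(\xi_\phi)=1$.

For a unit vector $\xi\in H$ define $V_\xi:E\to H$ by $V_\xi v=\pi(s(v))\xi$. Then $V_\xi\xi_\phi=\xi$. If the state of $\xi$ is close enough to $\phi$, then
\[
\|V_\xi^*V_\xi-1\|<\eta,\qquad\|\pi(a)V_\xi h-V_\xi\pi_\phi(a)h\|<\eta\quad(a\in\clf).
\]
Indeed, these norms are determined by finitely many values of the state, and they vanish for $\phi$ itself. So $V_\xi h$ intertwines $\pi_\phi$ and $\pi$ on $\clf$ up to $O(\eta)$. For small $\eta$ the operator $V=(V_\zeta h)(V_\xi h)^*$ has the required properties. \done

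\begin{ppsn}\label{lip}
The set $\{a=a^*\in A:\tau(a)=0,\ L(a)\le1\}$ is totally bounded.
\end{ppsn}
\prf For a self-adjoint matrix $y$ there is a projection $T$ such that $\|[T,y]\|$ is half the diameter of the spectrum of $y$. Hence $\|a-\tau(a)\|\le2L(a)$, and the set is bounded.

Fix $M\ge2$. Apply Lemma \ref{intertwine} with $\clf=\{b_1,\dots,b_M\}$ and $\epsilon=(2M)^{-M}$. Let $l>M$, and let $\xi,\zeta\in H_l$ be unit vectors whose states lie in the same member of the cover. Since $P_l$ commutes with $\pi(\clf)$, we may replace $V$ by $P_lVP_l$. Write it as $V_1+iV_2$ with $V_1,V_2$ self-adjoint.

The two operators $T=M(V_s+2)/4$ satisfy $0\le T\le M$ and belong to $\clc_l$. Indeed, if $r+m\ge M$, then (\ref{Cl}) follows from $\|\ad_T\|\le2M$. Otherwise its left side is at most $(2M)^r\epsilon\le1$. Consequently, for self-adjoint $a$,
\[
|\langle\rho_l(a)\zeta,\zeta\rangle-\langle\rho_l(a)\xi,\xi\rangle|\le\frac8M\max_{T\in\clc_l,\,\|T\|\le M}\|[T,\rho_l(a)]\|+2\epsilon\|a\| .
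\]
For each member of the cover that contains a vector state from $H_l$, choose one such state. Along a subsequence of $l$ the members in question stay the same, and the chosen states converge to states $\phi_1,\dots,\phi_n$. Since $\|\rho_l(a)\|\to\|a\|$ and $2\epsilon\le1/2$, we obtain
\[
\|a\|\le2\max_s|\phi_s(a)|+16L(a)/M .
\]
Applying this to differences of elements of our bounded set, with $M$ arbitrary, proves the proposition. \done

For each $i\geq2$ fix a finite subset $\clt_i\subset\clc_i$ which is $1/i$-dense in $\clc_i$.

\begin{ppsn}\label{decorate}
There are $T_l\in\clc_l$, with $T_1=0$, such that:
\begin{itemize}
\item[(1)] $\sup_l\tr(T_l^r)<\infty$ for every $r$;
\item[(2)] for each $i\ge2$ there is $\gamma_i>0$ such that, for all large $l$ and every $T'\in\clt_i\cup\{T_i\}$, the pair $(\rho_l|_{B_{i-1}},T_l)$ contains at least $\gamma_ik_l$ orthogonal copies of the pair $(\rho_i|_{B_{i-1}},T')$.
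\end{itemize}
\end{ppsn}
\prf Choose $\gamma_i>0$ so that
\[
\epsilon_i:=2\gamma_i(|\clt_i|+1)k_i\le2^{-i}\min_{2\le i_0\le i}c_{i_0}.
\]
We define $T_l$ by induction. For each $i$ with $l_i\le l$ and each $T'\in\clt_i\cup\{T_i\}$, we select $\lfloor2\gamma_ik_l\rfloor$ copies of $\rho_i|_{B_{i-1}}$ in $H_l$, all mutually orthogonal.

To see that this is possible, make the selections in decreasing order of $i$. When we reach $i$, the part already used is $B_{i-1}$-invariant and has dimension at most $\sum_{i'>i}\epsilon_{i'}k_l\le c_ik_l/4$. Removing it lowers the multiplicity of each irreducible representation by at most that number. So at least $3c_ik_l/4$ copies remain, which is enough.

Let $T_l$ act as $T'$ on the copies selected for $T'$, and as $0$ on the rest of $H_l$. Then (2) holds, and $\tr(T_l^r)\le\sum_i2^{-i}i^r$ for $r\geq1$.

It remains to check (\ref{Cl}) for $m<l$. The copies with $i>m$ reduce both $\rho_l(b_m)$ and $T_l$, and on them (\ref{Cl}) holds by induction. On their orthogonal complement $\|T_l\|\le m$, so it holds there too. \done

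We put $T=\bigoplus_lT_l$. This is an unbounded positive operator on $H$.

\section{The heat kernel expansion}

\subsection{The algebra and its limit trace}

Let $\cla^\infty$ be the union over $j$ of the algebras
\[
\{a\in B_j\cap A_j^\infty:\ \sup_{l>j}\|\ad_{T_l}^r(\rho_l(a))\|<\infty\text{ for all }r\}.
\]
It is a $*$-algebra containing all the $b_m$. It is closed under holomorphic functional calculus, and so are its matrix algebras. This follows from Cauchy's formula and the rule for differentiating an inverse.

Hence the countable groups $K_0(A)$ and $K_1(A)$ are generated by countably many projections and unitaries over $\cla^\infty$. Let $\cla$ be the unital $*$-algebra generated by their entries and the $b_m$. It has countable dimension and satisfies Theorem \ref{main}(4).

Let $\clu$ be the $*$-algebra obtained by freely adjoining a self-adjoint variable $\mathsf T$ to $\cla$. Let $\clu_j$ be generated by $\cla\cap B_j$ and $\mathsf T$. The algebra $\clu$ acts on $\bigcup_jQ_jH$ by $a\mapsto\pi(a)$ and $\mathsf T\mapsto T$. For a subspace $S$ of a block, with projection $P_S$, put $\Tr_S(u)=\Tr(P_Su)$.

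By Proposition \ref{decorate}(1) and H\"older's inequality, the sequence $k_l^{-1}\Tr_{H_l}(u)$ is bounded for each $u\in\clu$. Along a subsequence it converges, for all $u$, to a trace $\omega$ on $\clu$. We have $\omega|_{\cla}=\tau$.

Let $\cls_j$ be the set of subspaces of the blocks $H_l$, $l>j$, which are invariant under $B_j$ and $T$. These sets decrease with $j$. Choose finite dimensional real spaces
\[
0=V_0\subset V_1\subset V_2\subset\cdots,\qquad1\in V_1,
\]
whose union is the self-adjoint part of $\clu$. For fixed $m$, the real span of $\{\Tr_S|_{V_m}:S\in\cls_j\}$ decreases with $j$. So it is eventually equal to a fixed space $W_m$.

Choose an increasing sequence $j_m\ge m$ such that $V_m\subset\clu_{j_m}$ and the span equals $W_m$ for all $j\ge j_m$. Then restriction maps $W_m$ onto $W_{m'}$ whenever $m'\le m$.

\begin{lmma}\label{cone}
There are a finite set $\clg_m\subset\cls_{j_m}$ of non-zero spaces and numbers $w_S>0$ such that the functionals $\Tr_S|_{V_m}$, $S\in\clg_m$, span $W_m$, and
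\[
\omega=\sum_{S\in\clg_m}w_S\Tr_S\quad\text{on }V_m .
\]
\end{lmma}
\prf We restrict all functionals to $V_m$. Let $C\subset W_m$ be the convex cone generated by $\Tr_S$, $S\in\cls_{j_m}$. Suppose that such an $S$ lies in $H_i$. By Proposition \ref{decorate}(2), every late block $H_l$ contains at least $\gamma_ik_l$ copies of $S$, as a representation of $B_{j_m}$ and $T$. Their orthogonal complement in $H_l$ again belongs to $\cls_{j_m}$. Hence $k_l^{-1}\Tr_{H_l}-\gamma_i\Tr_S\in C$. In the limit, $\omega-\gamma_i\Tr_S\in\overline C$.

Choose $S_1,\dots,S_n\in\cls_{j_m}$ whose functionals form a basis of $W_m$. By convexity there are $\beta_s>0$ with $\omega-\sum_s\beta_s\Tr_{S_s}\in\overline C$. The sum $\sum_s\beta_s\Tr_{S_s}$ is an interior point of $C$ in $W_m$, so $\omega$ is an interior point too. Thus $\omega-\epsilon\sum_s\Tr_{S_s}\in C$ for some $\epsilon>0$, and the lemma follows. \done

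\subsection{Placing the eigenvalues}

\begin{ppsn}\label{place}
Each $H_l$ can be split into at most two orthogonal $T$-invariant pieces, and an operator $N\ge1$ which is scalar on each piece can be chosen, so that:
\begin{itemize}
\item[(1)] $H_l$ is not split when $l$ is odd;
\item[(2)] for each $j$, all but finitely many pieces belong to $\cls_j$;
\item[(3)] for each $u\in\clu$, the function $t\Tr(ue^{-tN})$ has an asymptotic power series expansion with constant term $\omega(u)$.
\end{itemize}
\end{ppsn}
\prf To \emph{place} a piece at $\lambda$ means to let $N=\lambda$ on it. We fill the intervals $I_n=[n^2,(n+1)^2]$, $n\ge n_1$, one after another. Those with $n_m\le n<n_{m+1}$ form \emph{stage $m$}. The integers $n_1<n_2<\cdots$ will be chosen below.

In stage $m$ we use the $m$-point Gauss rule on $I_n$. It has nodes $\lambda_{n,s}$ and weights $(2n+1)g_s$, where $g_1,\dots,g_m$ are positive, sum to $1$ and do not depend on $n$. It is exact on polynomials of degree less than $m$.

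\medskip\noindent\emph{The construction.} For $I_n$ in stage $m$ we shall define numbers $y_{S,s}\ge0$, where $S\in\clg_m$ and $1\le s\le m$. We place $\lceil y_{S,s}\rceil$ copies of $S$ at $\lambda_{n,s}$. Each copy is cut out of a different, previously unused block $H_l$ with $l$ even and $l>j_m$. Proposition \ref{decorate}(2) supplies such copies of $S$, as a representation of $B_{j_m}$ and $T$.

If $n=n_m$, we also place at $n^2$ the part $R_m$ of $H_m$ that has not yet been placed. Thus every block is eventually used up, and (1) holds. Each $R_m$ is either a whole block or the complement of a copy cut out earlier. Only finitely many copies are cut out before any given stage, so (2) holds.

Define the \emph{error} of $I_n$ to be the measure
\[
\varepsilon_n=\sum_{S,s}(\lceil y_{S,s}\rceil-y_{S,s})\Tr_S\,\delta_{\lambda_{n,s}}+[\,n=n_m\,]\,\Tr_{R_m}\delta_{n^2}.
\]
Here the last term is present only when $n=n_m$, and the values of $\varepsilon_n$ are functionals on $\clu$. Let $m'(n)$ be the largest $m'\le m$ such that all the spaces in this formula lie in $\cls_{j_{m'}}$, or $0$ if there is none. By (2), $m'(n)\to\infty$. The restriction of $\varepsilon_n$ to $V_{m'(n)}$ takes values in $W_{m'(n)}$. Its total variation is bounded in terms of $\clg_m$ and $H_m$ alone. We start with $\varepsilon_{n_1-1}=0$ and $m'(n_1-1)=0$.

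We now define $y_{S,s}$. The functionals $\Tr_S$, $S\in\clg_m$, span $W_{m'}$ for every $m'\le m$. So Lagrange interpolation at the nodes $\lambda_{n,s}$ gives real numbers $\kappa_{S,s}$ with
\begin{equation}\label{carry}
\sum_{S,s}\kappa_{S,s}\Tr_S(u)f(\lambda_{n,s})=\int f\,d\varepsilon_{n-1}(u)\qquad(u\in V_{m'(n-1)},\ \deg f<m).
\end{equation}
The Lagrange polynomials are bounded on $I_{n-1}$ uniformly in $n$. Hence we can take $|\kappa_{S,s}|\le K_m$, where $K_m$ depends neither on $n$ nor on the choice of $n_1,n_2,\dots$. Put
\[
y_{S,s}=(2n+1)g_sw_S-\kappa_{S,s}.
\]
Choose $n_m$ so large that
\[
(2n_m+1)g_sw_S\ge K_m\ \text{ for all }S,s,\qquad n_m\ge k_m+m\sum_{S\in\clg_m}\dim S,
\]
and that $\|T\|\le n_m$ on $H_m$ and on the members of $\clg_m$. Then $0\le y_{S,s}\le2(2n+1)g_sw_S$, so the construction is well defined. Since $\sum_Sw_S\dim S=\omega(1)=1$, the pieces placed in the step for $I_n$ have total dimension at most $7n$. On these pieces $\|T\|\le n$.

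\medskip\noindent\emph{The expansion.} Fix a self-adjoint $u\in\clu$, of degree $d$ in $\mathsf T$. Let $\mu_n$ be the sum of the measures $\Tr_S(u)\delta_\lambda$ over the pieces $S$ placed in the step for $I_n$, where $\lambda$ is the position of $S$. For large $n$ these pieces are invariant under $u$, and
\[
\mu_n=\sum_{S,s}y_{S,s}\Tr_S(u)\delta_{\lambda_{n,s}}+\varepsilon_n(u).
\]
Both $\mu_n$ and $\varepsilon_n(u)$ have total variation $O(n^{d+1})$. Consider
\[
\nu_n=\mu_n-\omega(u)\,d\lambda|_{I_n}-\varepsilon_n(u)+\varepsilon_{n-1}(u).
\]
Fix $r$. By Lemma \ref{cone}, the Gauss rule and (\ref{carry}), there is $n_0$ such that $\nu_n$ annihilates all polynomials of degree less than $r$ when $n\ge n_0$. The measure $\nu_n$ is supported in $[(n-1)^2,(n+1)^2]$. So Taylor's formula gives
\[
\sum_{n\ge n_0}\Big|\int e^{-t\lambda}d\nu_n\Big|\le C\sum_{n\ge n_0}n^{d+1}(nt)^re^{-t(n-1)^2}=O\big(t^{(r-d)/2-1}\big).
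\]
The errors $\varepsilon_n(u)$ telescope, and therefore
\[
\Tr(ue^{-tN})=\omega(u)\frac{e^{-tn_0^2}}t+\sum_{n<n_0}\int e^{-t\lambda}d\mu_n-\int e^{-t\lambda}d\varepsilon_{n_0-1}(u)+O\big(t^{(r-d)/2-1}\big).
\]
Thus $t\Tr(ue^{-tN})$ is, up to $O(t^{(r-d)/2})$, an entire function with value $\omega(u)$ at $0$. As $r$ is arbitrary, (3) follows. \done

Put $\Lambda=N+T$. The two summands commute, and $\Lambda$ has compact resolvent. Let $\clm=\bigcup_jQ_jB(H)Q_j$. Let $\clb_0$ be the algebra generated by $\clm$ and the operators $\ad_T^r(\pi(a))$, where $a\in\cla$ and $r\ge0$. It is a $*$-algebra of bounded operators, and $\clm$ is an ideal in it.

\begin{ppsn}\label{Lambda}
The algebra $\clb_0$ is invariant under $[\Lambda,\cdot]$. For $b\in\clb_0$ the function $t\Tr(be^{-t\Lambda})$ has an asymptotic power series expansion. If $b\in u+\clm$ with $u\in\clu$, its constant term is $\omega(u)$.
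\end{ppsn}
\prf By Proposition \ref{place}(2), all but finitely many pieces reduce a given $b\in\clb_0$. So $[N,b]\in\clm$. Also $[T,b]\in\clb_0$ by definition, which gives the invariance.

Elements of $\clm$ have entire heat traces. So we may assume that $b$ is given by some $u\in\clu$. Since $T\ge0$,
\[
\Big|\Tr(be^{-t\Lambda})-\sum_{r<R}\frac{(-t)^r}{r!}\Tr(u\mathsf T^re^{-tN})\Big|\le\|b\|\frac{t^R}{R!}\Tr(T^Re^{-tN})=O(t^{R-1}).
\]
Now apply Proposition \ref{place}(3). \done

\subsection{Proof of Theorem \ref{main}}

Each $\pi_x$ is faithful, because $\pi_x(a)-a$ is compact and $A\cap\bbk=0$. Part (4) has been arranged already.

\medskip\noindent\emph{Even classes.} Write $e$ for $e(-)$. It lies in $1+\clm$, and it commutes with $\Lambda$ because $\Lambda$ is scalar on $H_1$. Let
\[
\clh=H\oplus eH,\qquad D=\begin{pmatrix}0&\Lambda e\\e\Lambda&0\end{pmatrix},
\]
with the representation $\pi_+\oplus\pi_-$. The sign of $D$ is the compression of the flip. So the triple represents the class of the field, and reversing the grading gives its negative.

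Let $\clb$ be the corner of $M_2(\clb_0)$ defined by $1\oplus e$. For $a\in\cla$ we have $\pi_\pm(a)\in\pi(a)+\clm$. Moreover $|D|$ agrees with $\Lambda\oplus\Lambda$ outside a finite dimensional reducing subspace. So Proposition \ref{Lambda} gives WHKAE of dimension one, with $t\Tr(ae^{-t|D|})\to2\tau(a)$.

\medskip\noindent\emph{Odd classes.} Let $\partial z^n=nz^n$ on $L^2(\bbt)$, and put
\[
\clh=L^2(\bbt)\otimes H,\qquad D=(F_0\otimes1)(|\partial|\otimes1+1\otimes\Lambda),
\]
with the representation $\Pi$. The sign of $D$ is $F=F_0\otimes1$. So the triple represents the class of the field.

Let $\mathcal E$ consist of the operators $f+gF_0+k$, where $f,g\in C^\infty(\bbt)$ and $k$ has a rapidly decreasing matrix in the basis $(z^n)$. Since $[F_0,f]$ is rapidly decreasing, $\mathcal E$ is a $*$-algebra invariant under $[|\partial|,\cdot]$. Also
\[
\Tr\big((f+gF_0+k)e^{-t|\partial|}\big)=\hat f(0)\coth(t/2)+\hat g(0)+\sum_nk_{nn}e^{-t|n|},
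\]
and $t$ times this function has an asymptotic power series expansion. Using algebraic tensor products, put
\[
\clb=\operatorname{span}\{1,F_0\}\otimes\clb_0+\mathcal E\otimes\clm .
\]
This is a $\delta$-invariant $*$-algebra containing $F$. For $a\in\cla$ we have $\Pi(a)\in1\otimes\pi(a)+C^\infty(\bbt)\otimes\clm$. Hence $\clb$ contains both $\Pi(a)$ and
\[
[D,\Pi(a)]=F\delta(\Pi(a))+[F,\Pi(a)]|D| .
\]
Heat traces of elementary tensors factor. So Proposition \ref{Lambda} gives WHKAE of dimension two, with $t^2\Tr(ae^{-t|D|})\to2\tau(a)$. This proves (1) and (2).

\medskip\noindent\emph{The metric.} Let $a\in A$ have bounded commutator with $D$, and let $T'\in\clt_i$. Choose a copy $K$ of $(\rho_i|_{B_{i-1}},T')$ in a block $H_l$ with $l$ large and odd. Since $N$ is scalar on $H_l$, the operator $\Lambda$ acts on $K$ as a scalar plus $T'$.

Embed $K$ in $\clh$ by $\iota\xi=(\xi,\xi)/\sqrt2$ in the even case and by $\iota\xi=1\otimes\xi$ in the odd case. Then $D\iota=\iota\Lambda$, so $\iota^*[D,a]\iota=[T',\iota^*a\iota]$. The contractions $a\mapsto\iota^*a\iota$ and $\rho_i$ agree on $B_{i-1}$. Therefore
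\[
\|[T',\rho_i(a)]\|\le\|[D,a]\|+4\|T'\|\operatorname{dist}(a,B_{i-1}).
\]
Now let $i\to\infty$, keeping $\|T'\|$ bounded. Since $\clt_i$ is $1/i$-dense in $\clc_i$, we get $L(a)\le\|[D,a]\|$. Proposition \ref{lip} gives (3). \done

\begin{rmrk}\rm
The algebra $\cla$ is an output of the construction. It can be made to contain any given countable subset of the holomorphically closed algebra $\cla^\infty$. We do not claim the expansion on all of $\cla^\infty$, so we do not obtain the Fr\'echet version of WHKAE in \cite[Section 5]{CS}.
\end{rmrk}

\section{Quasidiagonality and the scope of the local index formula}

\subsection{The converse in dimension one}

\begin{ppsn}\label{converse}
If a spectral triple for a separable unital $C^*$-algebra has WHKAE of dimension one, then $\tau_D$ is a quasidiagonal tracial state.
\end{ppsn}
\prf Let $E_{<R}$ be the spectral projection of $|D|$ for $[0,R)$. By Karamata's theorem there is $c>0$ such that $R^{-1}\Tr(aE_{<R})\to c\,\tau_D(a)$ for all $a$. Fix a finite set $\clf\subset\cla$ and $\epsilon>0$. It is enough to find a finite rank projection $P$ which almost commutes with $\clf$ and for which $\Tr(Pa)/\Tr P$ is close to $\tau_D(a)$ on $\clf$.

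Let $\psi\ge0$ be a Schwartz function with integral $1$ and Fourier transform supported in $[-1,1]$. Put
\[
a'=\int e^{is|D|}ae^{-is|D|}\kappa\psi(\kappa s)\,ds .
\]
Since $\delta(a)$ is bounded, $\|a-a'\|<\epsilon$ on $\clf$ for large $\kappa$. Call the spectral subspaces of $|D|$ for the intervals $[r\kappa,(r+1)\kappa)$ \emph{cells}. Each $a'$ is tridiagonal with respect to the cells.

Group the cells into consecutive \emph{windows} of $n+1$ cells each. As $\Tr E_{<R}=O(R)$, infinitely many windows have dimension below a fixed bound. By compactness there is a window $W$, and there are arbitrarily late windows $W'$, with a unitary $v:W\to W'$ that preserves the ordered cells and satisfies
\[
\|va'_Wv^*-a'_{W'}\|<\epsilon\qquad(a\in\clf).
\]
Here the subscripts denote compressions. Let $P$ be the projection onto the span of the cells strictly between $W$ and $W'$ and of the vectors
\[
\sin\Big(\frac{s\pi}{2n}\Big)\xi+\cos\Big(\frac{s\pi}{2n}\Big)v\xi,\qquad\xi\text{ in the $s$th cell of }W,\quad0\le s\le n .
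\]
Then $P=1$ from the last cell of $W$ to the first cell of $W'$. Also $P=0$ up to the first cell of $W$, and from the last cell of $W'$ on. So $P$ commutes with $a'-a'_W-a'_{W'}$. Its commutator with $a'_W\oplus va'_Wv^*$ has norm at most $\pi\|a\|/n$. Hence $\|[P,a]\|\le4\epsilon+\pi\|a\|/n$.

Finally, let $R$ be the left end of $W'$. The rank of $P-E_{<R}$ is bounded independently of $W'$. So $\Tr(Pa)/\Tr P\to\tau_D(a)$ as $R\to\infty$. \done

\begin{thm}\label{simple}
Let $A$ be a simple, separable, unital, infinite dimensional $C^*$-algebra.
\begin{itemize}
\item[(1)] A tracial state on $A$ is the noncommutative integral of a triple with WHKAE of dimension one if and only if it is quasidiagonal. In particular, $A$ has such a triple if and only if $A$ is quasidiagonal.
\item[(2)] If $A$ is nuclear and satisfies the UCT, the following are equivalent:
\begin{itemize}
\item[(a)] $A$ has a tracial state;
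\item[(b)] $A$ has a finitely summable spectral triple;
\item[(c)] every K-homology class of $A$ is represented by a regular metric spectral triple with simple dimension spectrum contained in $\{1,2\}$, whose algebra carries all of $K_*(A)$.
\end{itemize}
In (c) the noncommutative integral can be any given tracial state.
\end{itemize}
\end{thm}
\prf Part (1) follows from Theorem \ref{main} and Proposition \ref{converse}. In (2), the implication (c)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(a) is Connes' theorem \cite{Con89}. Every faithful tracial state on a separable nuclear algebra satisfying the UCT is quasidiagonal \cite{TWW}. So Theorem \ref{main} gives (a)$\Rightarrow$(c) and the last statement. \done

\subsection{Higher terms of the local index formula}

Write $\nabla=[D^2,\cdot]$. The degree one part of the odd local cocycle is a combination of the cochains
\[
\phi_{k,1}(a_0,a_1)=\operatorname{Res}_{z=0}\Tr\big(a_0\nabla^k([D,a_1])|D|^{-1-2k-z}\big).
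\]
For the Dirac operator of a spin manifold these vanish when $k>0$ \cite{CM}.

\begin{ppsn}
Let $A$ and $\tau$ be as in Theorem \ref{main}, and let $k\ge3$ be odd. Every odd K-homology class is represented by a triple with WHKAE of dimension $k+1$ which satisfies (2)--(4) of that theorem, and for which $\phi_{k,1}(a^*,a)>0$ for every non-scalar $a\in\cla$.
\end{ppsn}
\prf To the odd triple of Section 6 add the summand $H\otimes\ell^2(\bbn^k)$, with the representation $\pi\otimes1$ and the operator $\Lambda\otimes1+1\otimes N_k$. Here $N_k$ is the total number operator. The new operator is positive, so the class does not change. Its heat traces are those of Proposition \ref{Lambda} multiplied by $(1-e^{-t})^{-k}$. So the sum has WHKAE of dimension $k+1$, and (2)--(4) persist.

We have $\nabla^k(b)=\sum_{s=0}^k\binom ks2^s\delta^{2k-s}(b)|D|^s$. No zeta function has a pole to the right of $k+1$, and those of the old summand have none to the right of $2$. So only the term $s=k$ of the new summand contributes to $\phi_{k,1}$. Put $u=\ad_{\mathsf T}^{(k+1)/2}(a)$. The trace property of $\omega$ gives
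\[
\phi_{k,1}(a^*,a)=\frac{2^k}{k!}\,\omega\big(a^*\ad_{\mathsf T}^{k+1}(a)\big)=\frac{2^k}{k!}\,\omega(u^*u).
\]
If $a$ is not a scalar, then $L(a)>0$. So there are $i$ and $T'\in\clt_i$ with $a\in B_{i-1}$ and $[T',\rho_i(a)]\ne0$. Since $T'$ is self-adjoint, no power of $\ad_{T'}$ annihilates $\rho_i(a)$. Proposition \ref{decorate}(2) now gives $\omega(u^*u)>0$. \done

\subsection{Examples}

Theorem \ref{simple}(2) applies to all infinite dimensional, unital, stably finite algebras covered by the classification of simple nuclear $C^*$-algebras, including the Jiang--Su algebra. It also applies to Villadsen's algebras, since $\mathcal Z$-stability plays no role. By \cite{Tu} it applies to the crossed product of any free minimal action of a countably infinite amenable group on a compact metric space, whatever the growth of the group or the dimension of the space.

Theorem \ref{main} covers non-simple algebras as well. Let $\Gamma$ be a non-trivial countable amenable group whose non-trivial conjugacy classes are infinite. Then $C^*(\Gamma)$ is prime, and its canonical trace is faithful and quasidiagonal \cite{TWW}. The full $C^*$-algebra of the free group on two generators is primitive and residually finite dimensional \cite{Choi}, so it is covered too. By \cite[Proposition 4.5]{CS}, the iterated quantum double suspensions of all these triples again have WHKAE.

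\begin{rmrk}\rm
Primeness cannot simply be dropped from Theorem \ref{main}. The unitization of $\bigoplus_nC(S^{2n-1})$ has a faithful quasidiagonal trace. Goffeng and Mesland \cite{GM} showed that this direct sum has an odd K-homology class with no finitely summable representative on any dense subalgebra.
\end{rmrk}

\end{document}
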